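\documentclass[a4paper,12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ph}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{hyp}{Hypothesis}

\title{\scshape A Short Proof for the Absence of Eigenvalues in the Renormalized Massless Translation-Invariant Nelson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Nelson model for a free non-relativistic particle coupled to a massless scalar field, at fixed total momentum and without ultraviolet cutoff. Dam and Hinrichs showed that it has no ground state if the interaction is infrared divergent.

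We give a short and elementary proof of a stronger statement: the fiber operators have no eigenvalues at all. This holds in every dimension, for every total momentum and without rotation invariance. The idea is to annihilate only the softest boson of a hypothetical eigenvector. No information on the mass shell or on the domain of the renormalized operator is needed.

\bigskip\noindent
{\footnotesize{\em Keywords:} Nelson Model, Infrared Problem, Pull-Through Formula, Absence of Eigenvalues}
\end{abstract}

\section{Introduction}

In this paper, we give a new proof of the theorem of Dam and Hinrichs \cite[Theorem 2.7]{DH} that the renormalized massless Nelson model has no ground state at any total momentum. The proof consists of three short lemmas and one estimate. Beyond textbook facts, its only input is Nelson's renormalization theorem for the full Hamiltonian, on which the definition of the model rests. We never use that the eigenvalue in question is the bottom of the spectrum, so all other eigenvalues are excluded as well.

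\bigskip\noindent
We first describe the setting informally and postpone precise definitions to Section \ref{sec:model}. At total momentum $\xi\in\IR^\nu$ and with ultraviolet cutoff $\Lambda$, the model is given by the Fock space operator
\[
H_\Lambda(\xi)=|\xi-d\Gamma(m)|^2+d\Gamma(\omega)+\int_{|k|\le\Lambda}v(k)(a_k^\dagger+a_k)\,dk,
\]
where $d\Gamma(m)$ is the momentum of the field. The physical massless case is $\nu=3$, $\omega(k)=|k|$ and $v=g\omega^{-1/2}$ with $g\neq0$. After addition of a self-energy $E_\Lambda$, these operators have a norm resolvent limit $H_\infty(\xi)$, see \cite{Nelson,Cannon,GW}. The model is called infrared divergent if $v/\omega$ fails to be square-integrable near zero.

The mathematical study of this divergence goes back to Fr\"ohlich \cite{Froehlich}. For generalized spin-boson models, Arai, Hirokawa and Hiroshima \cite{AHH} proved absence theorems for eigenvectors with a finite expected number of bosons. For the Nelson model with an external potential, ground states were excluded without such a restriction, see for example \cite{DG,Hirokawa,HM}. The method of Derezi\'nski and G\'erard \cite{DG} is based on the pull-through formula. Hasler and Herbst \cite{HH} applied it to the fiber operators of the Pauli--Fierz model, at momenta where the mass shell $\Sigma(\xi)=\inf\sigma(H(\xi))$ has a non-zero derivative. Dam \cite{Dam} treated all momenta in the Nelson model with cutoff, using rotation invariance and non-degeneracy of ground states. Dam and Hinrichs \cite{DH} then removed the cutoff and the need for non-degeneracy. To our knowledge, theirs is the only method so far that gives the theorem in this generality. For the complementary construction of ground states in non-Fock representations, see \cite{HHS,FHV} and the references there.

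The proofs in \cite{HH,Dam,DH} solve the pull-through formula for $a_k\psi$, where $\psi$ is the ground state, and then determine the asymptotics of $\omega(k)(H(\xi-k)-\Sigma(\xi)+\omega(k))^{-1}$ as $k\to0$. In \cite{DH}, this requires lower bounds on the mass shell in a cone of directions and an estimate for the velocity operator on the ground state space. It also requires regularity and convergence results for the renormalized operators, which rest on mapping properties of Weyl operators. None of these steps occurs below. In particular, we neither use nor reprove the domain theorem \cite[Theorem 2.6]{DH}.

Our starting point is the formal identity $\ip{\psi,[a_k,H(\xi)]\psi}=0$ for an eigenvector $\psi$. The commutator equals $v(k)$ plus a term of order $|k|a_k$, which suggests $|v(k)|\lesssim|k|\,\|a_k\psi\|$. This is no contradiction, because $\int\|a_k\psi\|^2dk$ is the expected number of bosons and may be infinite. We therefore replace $a_k$ by $P_{|k|}a_k$, where $P_r$ projects onto the states without bosons in the ball of radius $r$. The new operator annihilates a boson only if it is the softest one. As a configuration has at most one such boson, $\|P_{|k|}a_k\psi\|$ is square-integrable for \emph{every} vector $\psi$. The price is the commutator of $P_r$ with the Hamiltonian. Its norm is at most $\|v_r\|$, where $v_r=1_{\{|k|\le r\}}v$, and it only brings in the second softest boson. We arrive at
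\[
|v(k)|\le M\big(|k|+\|v_{|k|}\|\big)h(k)\qquad\text{for small }k,\text{ with }h\in L^2(\IR^\nu).
\]
Integration gives $\|v_r\|\le r$ for small $r$, and hence $v/|k|$ is square-integrable near zero.

The operator $P_{|k|}a_k$ is known in quantum stochastic calculus. If $1/|k|$ is read as time, it is the adapted gradient of Attal and Lindsay \cite{AL}, and Lemma \ref{lem:soft}(1) is a variant of its basic norm bound. We also borrow two devices from \cite[Appendices C and D]{DH}. We deduce convergence of the fiber resolvents from the norm of their direct integral, and we remove the cutoff from a pull-through formula along an almost everywhere convergent subsequence. Both arguments are given in full.

\section{Notation, Model and Main Result}\label{sec:model}

After fixing notation in Section \ref{sec:fock}, we introduce the model in Section \ref{sec:nelson}. There we state Theorem \ref{thm:main} and deduce the theorem of Dam and Hinrichs from it.

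\subsection{Fock Space Operators}\label{sec:fock}

Let $\nu\in\IN$, $\FS^{(0)}=\mathbb C$ and $\FS^{(n)}=L^2_{\rm sym}((\IR^\nu)^n)$. We regard the Fock space $\FS=\bigoplus_{n\ge0}\FS^{(n)}$ as a subspace of the space $\FS_+=\prod_{n\ge0}\FS^{(n)}$ of all sequences $\psi=(\psi^{(n)})$. Inner products are linear in the second argument. For a measurable function $u$ on $\IR^\nu$, the operator $d\Gamma(u)$ multiplies $\psi^{(n)}$ by $u(k_1)+\dots+u(k_n)$. We put $m(k)=k$.

For $\psi\in\FS_+$ and $f\in L^2(\IR^\nu)$, the formulas
\begin{align*}
(a_k\psi)^{(n)}(k_1,\dots,k_n)&=\sqrt{n+1}\,\psi^{(n+1)}(k,k_1,\dots,k_n),\\
(a(f)\psi)^{(n)}&=\int\overline{f(k)}\,(a_k\psi)^{(n)}\,dk,\\
(a^\dagger(f)\psi)^{(n)}(k_1,\dots,k_n)&=\frac1{\sqrt n}\sum_{i=1}^nf(k_i)\,\psi^{(n-1)}(k_1,\dots,k_{i-1},k_{i+1},\dots,k_n),
\end{align*}
with $(a^\dagger(f)\psi)^{(0)}=0$, define elements of $\FS_+$, the first one for almost every $k$. Let $\ph(f)=a(f)+a^\dagger(f)$. Directly from these formulas, we have $[a(f),a^\dagger(f)]=\|f\|^2$ on $\FS_+$ and
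\begin{equation}\label{eq:ccr}
a_k\ph(f)\psi=\ph(f)a_k\psi+f(k)\psi\qquad\text{for almost every }k.
\end{equation}
The usual closed operators in $\FS$ are restrictions of $a(f)$, $a^\dagger(f)$ and $\ph(f)$ and carry the same names.

\subsection{The Translation-Invariant Nelson Model}\label{sec:nelson}

Let $\omega,v:\IR^\nu\to\IR$ be measurable and write $v_r=1_{\{|k|\le r\}}v$. Our first two hypotheses are those of \cite{DH}. They serve to define the operators.

\begin{hyp}\label{hyp1}
We have $\omega>0$ almost everywhere, and $v_r,\omega^{-1/2}v_r\in L^2(\IR^\nu)$ for all $r\in[0,\infty)$.
\end{hyp}

\noindent
For $\Lambda\in[0,\infty)$ and $\xi\in\IR^\nu$, the fiber operator with cutoff is
\begin{equation}\label{eq:fiber}
H_\Lambda(\xi)=H_0(\xi)+\ph(v_\Lambda),\qquad H_0(\xi)=|\xi-d\Gamma(m)|^2+d\Gamma(\omega).
\end{equation}
The maximal domain of the multiplication operator $H_0(\xi)$ is $\cD=\cD(|d\Gamma(m)|^2)\cap\cD(d\Gamma(\omega))$ for every $\xi$. By the standard bounds on field operators \cite{Arai} and the Kato--Rellich theorem, $H_\Lambda(\xi)$ is selfadjoint on $\cD$ and
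\begin{equation}\label{eq:trivial}
H_\Lambda(\xi)\ge-\|\omega^{-1/2}v_\Lambda\|^2.
\end{equation}
The full Hamiltonian is $H_\Lambda=-\Delta_x+d\Gamma(\omega)+\ph(e^{-ik\cdot x}v_\Lambda)$ on $L^2(\IR^\nu,\FS)$. Through the unitary Lee--Low--Pines transformation \cite{LLP}, which does not depend on $\Lambda$, we identify
\[
H_\Lambda=\int_{\IR^\nu}^\oplus H_\Lambda(\xi)\,d\xi.
\]
The cutoff can be removed under the following conditions.

\begin{hyp}\label{hyp2}
The functions $\omega$ and $v$ are even, and $\omega(k)/(1+|k|^2)$ is bounded. For some $\sigma>0$, we have $\inf_{|k|\ge\sigma}\omega(k)>0$ and
\[
\int_{|k|>\sigma}\frac{|v(k)|^2}{\omega(k)^{1/2}(1+|k|^2)}\,dk<\infty,\qquad
\int_{|k|>\sigma}\frac{|v(k)|^2\omega(k)}{(1+|k|^2)^2}\,dk<\infty.
\]
\end{hyp}

\noindent
Let $E_\Lambda=\int_{|k|\le\Lambda}|v(k)|^2(\omega(k)+|k|^2)^{-1}dk$. We quote Nelson's theorem \cite{Nelson} in the version of Griesemer and W\"unsch.

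\begin{prop}[{\cite[Lemma 3.1 and Theorem 3.3]{GW}}]\label{prop:nelson}
Under Hypotheses \ref{hyp1} and \ref{hyp2}, the operators $H_\Lambda+E_\Lambda$, $\Lambda\in[0,\infty)$, have a common lower bound. As $\Lambda\to\infty$, they have a selfadjoint norm resolvent limit $H_\infty$.
\end{prop}

\noindent
The only assumption of \cite{GW} not listed in our hypotheses is $v/(1+|k|^2)\in L^2(\IR^\nu)$. It follows from $v_\sigma\in L^2(\IR^\nu)$, the second integral above and $\inf_{|k|\ge\sigma}\omega(k)>0$. The lower bound in \cite{GW} concerns all sufficiently large $\Lambda$, and \eqref{eq:trivial} covers the remaining ones.

The next statement defines the renormalized fiber operators. It is known \cite{Cannon,DH}, but we include a short proof in Section \ref{sec:fiber}, so that nothing here depends on \cite{DH}.

\begin{prop}\label{prop:fiber}
Under Hypotheses \ref{hyp1} and \ref{hyp2}, for every $\xi\in\IR^\nu$, the operators $H_\Lambda(\xi)+E_\Lambda$ have a selfadjoint and lower bounded norm resolvent limit $H_\infty(\xi)$ as $\Lambda\to\infty$.
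\end{prop}

\noindent
Our last hypothesis says that the field is massless and the interaction is infrared divergent.

\begin{hyp}\label{hyp3}
We have $\omega(k)=O(|k|)$ as $k\to0$, and $\int_{|k|\le r}|v(k)|^2|k|^{-2}dk=\infty$ for all $r>0$.
\end{hyp}

\begin{thm}\label{thm:main}
Let $\nu\ge1$ and assume Hypotheses \ref{hyp1}, \ref{hyp2} and \ref{hyp3}. Then, for all $\Lambda\in(0,\infty]$ and $\xi\in\IR^\nu$, the operator $H_\Lambda(\xi)$ has no eigenvalues.
\end{thm}

\begin{cor}\label{cor:DH}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}. Suppose that $|k|/\omega(k)$ has a limit in $(0,\infty)$ as $k\to0$ and that $v_r/\omega\notin L^2(\IR^\nu)$ for all $r>0$. Then $H_\infty(\xi)$ has no ground state for any $\xi\in\IR^\nu$.
\end{cor}
\begin{proof}
Near zero, $\omega(k)$ lies between two positive multiples of $|k|$. Hence Hypothesis \ref{hyp3} holds.
\end{proof}

\noindent
Corollary \ref{cor:DH} contains \cite[Theorem 2.7]{DH}. There it is assumed in addition that $\nu\ge2$, that $\omega$ and $v$ are rotation invariant, and that $\omega$ is continuous and strictly increasing in $|k|$.

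\begin{ex}
All three hypotheses hold for $\nu=3$, $\omega(k)=|k|$ and $v=g\omega^{-1/2}$ with $g\in\IR\setminus\{0\}$. Thus every fiber operator of the physical massless Nelson model has purely continuous spectrum.
\end{ex}

\section{Fiber Renormalization}\label{sec:fiber}

In this section, we assume Hypotheses \ref{hyp1} and \ref{hyp2}. We show that the common lower bound alone makes the fiber resolvents Lipschitz continuous in $\xi$, uniformly in the cutoff.

Fix $c\in\IR$ with $H_\Lambda+E_\Lambda+c\ge1$ for all $\Lambda<\infty$, and let
\[
K_\Lambda(\xi)=H_\Lambda(\xi)+E_\Lambda+c.
\]
For $\phi\in\cD$, testing the lower bound on $f\otimes\phi$ with compactly supported $f\in L^2(\IR^\nu)$ shows that $\ip{\phi,K_\Lambda(\xi)\phi}\ge\|\phi\|^2$ for almost all $\xi$. The left hand side is a polynomial in $\xi$, so $K_\Lambda(\xi)\ge1$ for all $\xi$. Hence $R_\Lambda(\xi)=K_\Lambda(\xi)^{-1}$ satisfies $0\le R_\Lambda(\xi)\le1$.

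\begin{lem}\label{lem:lip}
For all $\Lambda<\infty$ and $\xi,k\in\IR^\nu$,
\begin{gather}
R_\Lambda(\xi)\le(1+|k|+|k|^2)R_\Lambda(\xi+k),\label{eq:order}\\
\|R_\Lambda(\xi+k)-R_\Lambda(\xi)\|\le|k|+|k|^2.\label{eq:lip}
\end{gather}
\end{lem}
\begin{proof}
Write $k=te$ with $t=|k|$ and $|e|=1$. Expanding the squares in \eqref{eq:fiber} gives
\[
K_\Lambda(\xi+k)+tK_\Lambda(\xi-e)=(1+t)K_\Lambda(\xi)+t+t^2\qquad\text{on }\cD.
\]
Since $K_\Lambda(\xi-e)\ge1$ and $K_\Lambda(\xi)\ge1$, we get $K_\Lambda(\xi+k)\le(1+t+t^2)K_\Lambda(\xi)$. Taking inverses yields \eqref{eq:order}. In particular, $R_\Lambda(\xi)-R_\Lambda(\xi+k)\le t+t^2$. The same holds with $\xi$ and $\xi+k$ interchanged, which proves \eqref{eq:lip}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:fiber}}]
By Proposition \ref{prop:nelson}, $\int^\oplus R_\Lambda(\xi)\,d\xi$ converges in norm to $(H_\infty+c)^{-1}$. The norm of a direct integral is the essential supremum of the norms of its fibers \cite[Theorem XIII.83]{RS}, and our fibers are continuous in $\xi$ by \eqref{eq:lip}. Hence $R_\Lambda(\xi)$ is Cauchy in norm as $\Lambda\to\infty$, uniformly in $\xi\in\IR^\nu$. The limits $R_\infty(\xi)$ satisfy $0\le R_\infty(\xi)\le1$, \eqref{eq:order} and \eqref{eq:lip}, and their direct integral is $(H_\infty+c)^{-1}$.

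If $R_\infty(\xi)\phi=0$ for one $\xi$, then this holds for all $\xi$ by \eqref{eq:order}. Thus $(H_\infty+c)^{-1}(f\otimes\phi)=0$ for all $f\in L^2(\IR^\nu)$, and so $\phi=0$. Therefore $K_\infty(\xi)=R_\infty(\xi)^{-1}\ge1$ is a selfadjoint operator, and $H_\infty(\xi)=K_\infty(\xi)-c$ is the required limit.
\end{proof}

\noindent
All we will use about $K_\infty(\xi)$ is the convergence $R_\Lambda(\xi)\to R_\infty(\xi)$ and the bound \eqref{eq:lip} for $\Lambda=\infty$.

\section{Proof of Eigenvalue Absence}\label{sec:proof}

We keep the assumptions and notation of Section \ref{sec:fiber}. For $r>0$, we define projections $P_r$ and $Q_r$ on $\FS_+$ by
\[
(P_r\psi)^{(n)}=1_{\{|k_i|\le r\text{ for no }i\}}\,\psi^{(n)},\qquad
(Q_r\psi)^{(n)}=1_{\{|k_i|\le r\text{ for at most one }i\}}\,\psi^{(n)}.
\]
Note that $P_r=P_rQ_r$ and $a(v_r)P_r=P_ra^\dagger(v_r)=0$. For $r\le\Lambda<\infty$, the function $v_\Lambda-v_r$ vanishes on $\{|k|\le r\}$, so $\ph(v_\Lambda-v_r)$ commutes with $P_r$. Hence, on $\FS_+$,
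\begin{equation}\label{eq:comm}
[\ph(v_\Lambda),P_r]=a^\dagger(v_r)P_r-P_ra(v_r)=:C_r.
\end{equation}

\begin{lem}\label{lem:soft}\leavevmode
\begin{enumerate}[(1)]
\item For every $\psi\in\FS$, we have $\int\|Q_{|k|}a_k\psi\|^2dk\le2\|\psi\|^2$. In particular, $Q_{|k|}a_k\psi\in\FS$ for almost every $k$.
\item We have $C_r=C_rQ_r$, and $C_r$ is bounded on $\FS$ with $\|C_r\|\le\|v_r\|$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $S_i$ be the set of all $(k_1,\dots,k_n)$ such that $|k_j|\le|k_i|$ for at most one $j\ne i$. No point lies in three of these sets, as one sees by taking the longest of the three corresponding momenta. By symmetry, the contribution of $\psi^{(n)}$ to the integral is
\[
n\int_{S_1}|\psi^{(n)}|^2=\sum_{i=1}^n\int_{S_i}|\psi^{(n)}|^2\le2\|\psi^{(n)}\|^2.
\]

(2) Let $T=a^\dagger(v_r)P_r$. On each $\FS^{(n)}$, the commutation relation and $a(v_r)P_r=0$ give $T^*T=\|v_r\|^2P_r$. So $T$ is bounded on $\FS$ with norm $\|v_r\|$. Since $T$ creates exactly one boson in the empty ball of radius $r$, we have $T=(Q_r-P_r)TP_r$. Thus
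\[
C_r\phi=(Q_r-P_r)TP_r\phi-P_rT^*(Q_r-P_r)\phi.
\]
This shows $C_r=C_rQ_r$. The two terms are orthogonal, so $\|C_r\phi\|^2\le\|v_r\|^2\|Q_r\phi\|^2$.
\end{proof}

\noindent
We next prove a pull-through formula for the softest boson. By Lemma \ref{lem:soft}, all its terms are controlled by the graph norm of $\psi$. This is why it survives the removal of the cutoff.

\begin{lem}\label{lem:pull}
Let $\Lambda\in(0,\infty]$, $\xi\in\IR^\nu$, $\psi\in\cD(K_\Lambda(\xi))$ and $\chi=K_\Lambda(\xi)\psi$. For almost every $k$ with $r:=|k|\le\Lambda$, we have $P_r\psi\in\cD(K_\Lambda(\xi))$, $P_ra_k\psi\in\cD(K_\Lambda(\xi-k))$ and
\begin{align}
K_\Lambda(\xi)P_r\psi&=P_r\chi+C_r\psi,\label{eq:pull0}\\
K_\Lambda(\xi-k)P_ra_k\psi&=P_ra_k\chi-v(k)P_r\psi+(C_r-\omega(k)P_r)Q_ra_k\psi.\label{eq:pull1}
\end{align}
\end{lem}
\begin{proof}
First let $\Lambda<\infty$, so that $\psi\in\cD$. The multiplication operators $P_r$ and $H_0(\xi)$ commute. Hence $P_r\psi\in\cD$, and \eqref{eq:comm} gives \eqref{eq:pull0}. Further, for almost every $k$ with $|k|\le\Lambda$, we have componentwise
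\begin{align*}
H_0(\xi-k)P_ra_k\psi&=P_ra_kH_0(\xi)\psi-\omega(k)P_ra_k\psi,\\
\ph(v_\Lambda)P_ra_k\psi&=P_ra_k\ph(v_\Lambda)\psi-v(k)P_r\psi+C_ra_k\psi.
\end{align*}
The first identity follows from the definitions of $H_0$ and $a_k$, and the second from \eqref{eq:ccr} and \eqref{eq:comm}. By Lemma \ref{lem:soft}(1), the right hand side of the first identity lies in $\FS$ for almost every $k$, and so does $P_ra_k\psi$. This means $P_ra_k\psi\in\cD$. Adding the two identities and $(E_\Lambda+c)P_ra_k\psi$ gives \eqref{eq:pull1}.

Now let $\Lambda=\infty$. For $j\in\IN$, put $\psi_j=R_j(\xi)\chi$. Then $K_j(\xi)\psi_j=\chi$ and $\psi_j\to\psi$. By Lemma \ref{lem:soft}(1), there is a subsequence along which $Q_{|k|}a_k\psi_j\to Q_{|k|}a_k\psi$ in $\FS$ for almost every $k$. For almost every $k$ and all $j\ge|k|$, the first part of the proof yields
\begin{align*}
P_r\psi_j&=R_j(\xi)\big(P_r\chi+C_r\psi_j\big),\\
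P_ra_k\psi_j&=R_j(\xi-k)\big(P_ra_k\chi-v(k)P_r\psi_j+(C_r-\omega(k)P_r)Q_ra_k\psi_j\big).
\end{align*}
Along the subsequence, all vectors converge in $\FS$ and both resolvents converge in norm. The same equations therefore hold with $\psi$ and $R_\infty$, which is the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Fix $\Lambda\in(0,\infty]$ and drop it from the notation. Suppose that $K(\xi)\psi=\lambda\psi$ with $\|\psi\|=1$, so that $\lambda\ge1$. Let
\[
h(k)=\|Q_{|k|}a_k\psi\|\qquad\text{and}\qquad s(k)=|k|+\omega(k)+\|v_{|k|}\|.
\]
Then $h\in L^2(\IR^\nu)$ by Lemma \ref{lem:soft}(1), and $s(k)\to0$ as $k\to0$. We only consider $k$ so small that $|k|\le\Lambda$ and $s(k)\le1$. For almost every such $k$, Lemma \ref{lem:pull} allows us to define
\[
x=P_{|k|}\psi,\qquad y=P_{|k|}a_k\psi,\qquad X=K(\xi)x,\qquad Y=K(\xi-k)y.
\]
From \eqref{eq:pull0} and \eqref{eq:pull1} with $\chi=\lambda\psi$ and from Lemma \ref{lem:soft}(2), we obtain
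\begin{equation}\label{eq:approx}
\|X-\lambda x\|\le s(k),\qquad\|Y-\lambda y+v(k)x\|\le s(k)h(k).
\end{equation}
Since $\|x\|\le1$ and $\|y\|\le h(k)$, this implies $\|X\|\le\lambda+1$ and $\|Y\|\le(\lambda+1)h(k)+|v(k)|$.

We estimate $\ip{X,y}-\ip{x,Y}$ in two ways. If we insert \eqref{eq:approx}, the two terms $\lambda\ip{x,y}$ cancel, and we find
\[
\big|\ip{X,y}-\ip{x,Y}-v(k)\|x\|^2\big|\le2s(k)h(k).
\]
On the other hand, $x=R(\xi)X$ and $y=R(\xi-k)Y$, so \eqref{eq:lip} and $|k|\le1$ give
\begin{align*}
\big|\ip{X,y}-\ip{x,Y}\big|&=\big|\ip{X,(R(\xi-k)-R(\xi))Y}\big|\\
&\le2|k|(\lambda+1)\big((\lambda+1)h(k)+|v(k)|\big).
\end{align*}
Together, these bounds show
\[
\big(\|P_{|k|}\psi\|^2-2(\lambda+1)|k|\big)\,|v(k)|\le2\big(1+(\lambda+1)^2\big)s(k)h(k).
\]
By dominated convergence, $P_r\psi\to\psi$ as $r\to0$, so the bracket on the left tends to $1$ as $k\to0$. Since $\omega(k)=O(|k|)$, there are $M,r_0>0$ such that
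\begin{equation}\label{eq:key}
|v(k)|\le M\big(|k|+\|v_{|k|}\|\big)h(k)\qquad\text{for almost every $k$ with }|k|\le r_0.
\end{equation}

After decreasing $r_0$, we may assume $M\|1_{\{|k|\le r_0\}}h\|\le\frac12$. For $r\le r_0$, we take the $L^2$-norm of \eqref{eq:key} over the ball of radius $r$. As $r+\|v_r\|$ is finite and increasing in $r$, we get $\|v_r\|\le\frac12(r+\|v_r\|)$, that is, $\|v_r\|\le r$. Now \eqref{eq:key} becomes
\[
\frac{|v(k)|}{|k|}\le2Mh(k)\qquad\text{for almost every $k$ with }|k|\le r_0.
\]
Since $h$ is square-integrable, this contradicts Hypothesis \ref{hyp3}.
\end{proof}

\end{document}
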